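# Diffusion of Motility-Induced clusters: a parameter-free law for any shape and surroundings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the diffusion coefficient of the clusters formed by Active Brownian Particles. An exact balance law, closed with the usual sharp-interface assumptions, gives the diffusion matrix of any arrangement of large clusters. It contains only the free-particle diffusivity, the coexisting densities and a Dirichlet integral. An isolated cluster of mass $M$ has $D\propto 1/M$ if compact and $D\propto M^{-(2-2/d_f)}$ if its fractal dimension is $d_f$. Close neighbors produce the reported law $D\sim{\rm Pe}^2/\sqrt M$, but with an amplitude that decays as the pattern coarsens. Brownian aggregation therefore has dynamic exponent $z=4$ and cannot sustain $t^{1/3}$ growth. For an ideal active vapor we prove the exchange term of the law directly from the particle dynamics.

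---

Droplets of a dense phase can grow in two ways. They can trade particles through the vapor, which gives the Lifshitz–Slyozov law $R(t)\sim t^{1/z}$ with $z=3$ [1]. They can also diffuse until they meet and merge [2]. In passive systems without fluid flow the second route is slower, and noise drops out of the late dynamics [3].

The situation is less clear in active matter. Repulsive Active Brownian Particles (ABPs) undergo Motility-Induced Phase Separation (MIPS) [4], and their clusters are very mobile. Caporusso *et al.* [5] tracked these clusters in two-dimensional simulations and found $D\sim{\rm Pe}^2M^{-\alpha}$ with $\alpha\approx1/2$. For compact clusters, the Smoluchowski relation $z=d_f(1+\alpha)$ then gives $z=3$, which suggests that diffusive aggregation keeps pace with ripening. They also found that large clusters cross over to $\alpha=1$ when removed from the bulk, but not inside it.

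The closest theory is that of Moretti *et al.* [6]. They add to the motion of a closed cluster a sequence of attachments and detachments in uncorrelated directions. This gives an extra term $\propto M^{-0.63}$, whose amplitude and exponent come from fits to mass fluctuations. The term dominates at large $M$, and they leave the crossover to $\alpha=1$ open. The exponents $1/2$ and $1$ also arise for passive tracers in an active gas [7] and for islands on crystal surfaces [8]. Interface dynamics in conserved field theories [9] gives $D\propto1/M$ for a single sphere, in terms of a phenomenological mobility; see [10,11] for recent treatments.

In this Letter we obtain $D$, including its amplitude, for large clusters of any shape among any neighbors, with no fitted quantity. The result shows how exponents near $1/2$ arise, and why they cannot be inserted in the Smoluchowski relation. The work is analytical, and the derivations are in the Supplemental Material (SM).

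We consider the model of [5] in a periodic box,

$$
m\ddot{\mathbf r}_i+\gamma\dot{\mathbf r}_i=F_{\rm act}\mathbf n_i+\sum_{j\ne i}\mathbf F_{ij}+\sqrt{2\gamma k_BT}\,\boldsymbol\xi_i,\qquad \dot\theta_i=\sqrt{2/\tau_p}\,\eta_i . \tag{1}
$$

Here $\mathbf n_i=(\cos\theta_i,\sin\theta_i)$, the noises are independent, white and of unit variance, and $\mathbf F_{ij}=-\mathbf F_{ji}$ derives from a short-range pair potential. The swim speed is $v=F_{\rm act}/\gamma$ and the persistence length is $l_p=v\tau_p$. A free particle has diffusivity

$$
D_0=\frac{k_BT}{\gamma}+\frac{v^2\tau_p}{2}.
$$

With the conventions of [5], $D_0=(k_BT/\gamma)(1+{\rm Pe}^2/6)$. We measure masses in numbers of particles.

We start from an identity that holds at any density and activity. Shift each position by the displacement still stored in the particle's velocity and orientation, $\mathbf q_i=\mathbf r_i+(m/\gamma)\dot{\mathbf r}_i+l_p\mathbf n_i$. The last term is the active impulse of [12]. For any smooth function $f$ (SM, Sec. A),

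$$
d\sum_i f(\mathbf q_i)=\frac{dt}{\gamma}\int \boldsymbol\Pi:\nabla\nabla f\,d^2x+\sum_i\nabla f(\mathbf q_i)\cdot d\mathbf w_i . \tag{2}
$$

The noises $\mathbf w_i$ are independent and are those of *free* particles, with strength $D_0$ after averaging over orientations. All interactions are contained in the stress $\boldsymbol\Pi$, which couples only to second derivatives of $f$.

To go further we assume that all features of the pattern are large compared with a microscopic length $\lambda$, the largest of $l_p$, the interface width and the correlation lengths. We then adopt the usual sharp-interface description of MIPS [13–15]:

1. In the vapor, of density $\rho_g$, the slow part of $\boldsymbol\Pi$ is an isotropic pressure $P(\rho)$ with $P'(\rho_g)>0$. Orientations are isotropic in both phases.
2. At a cluster surface, the vapor pressure has its coexistence value, up to a term proportional to the curvature.
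3. The dense phase has a definite mean density $\rho_l$, with stationary short-range fluctuations around it.

Let cluster $I$ have area $V_I$, mass $M_I=\rho_lV_I$ and center of mass $\mathbf X_I$. Let $G$ be the region filled by vapor. Define a continuous vector field $\mathbf f_I$ by

$$
\mathbf f_I=\mathbf x-\mathbf X_I\ \text{ in cluster } I,\qquad \mathbf f_I=0\ \text{ in the other clusters},\qquad \nabla^2\mathbf f_I=0\ \text{ in } G. \tag{3}
$$

With this test function, Eq. (2) loses both the stress inside the clusters and the pressure field in the vapor. What remains is a deterministic capillary drift and the free noise.

Consider times $t$ between the relaxation time of the vapor, $\propto R^2$, and the ripening time, $\propto R^3$. In this window the cluster displacements have covariance $2tD^{ab}_{IJ}$, where (SM, Sec. B)

$$
\boxed{\;D^{ab}_{IJ}=\frac{D_0}{\Delta\rho^2\,V_IV_J}\left[\rho_lV_I\,\delta_{IJ}\delta^{ab}+\rho_g\int_G\nabla f_I^a\cdot\nabla f_J^b\,d^2x\right]\;} \tag{4}
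$$

and $\Delta\rho=\rho_l-\rho_g$. This is our main result. Interactions enter only through the two densities: the equation of state, the surface tensions and the elastic moduli have all canceled. The off-diagonal terms show that neighboring clusters do not move independently.

For one cluster, averaging over directions gives

$$
D=D_0\,\frac{\rho_lV+\rho_g\mathcal E}{(\Delta\rho\,V)^2},\qquad \mathcal E=\frac12\int_G|\nabla\mathbf f|^2\,d^2x . \tag{5}
$$

The first term comes from the noise on the cluster's own particles, and the second from exchange with the vapor. For $\rho_g\to0$ we recover the estimate $D_0/M$ for a closed cluster.

We first apply Eq. (5) to an isolated cluster. The integral can be evaluated for every connected shape, with or without holes (SM, Sec. C). One finds $\mathcal E=2\pi c^2-V$, where $c$ is the logarithmic capacity of the cluster. Hence

$$
D=\frac{\rho_l}{\Delta\rho}\,\frac{D_0}{M}+2\pi\rho_g\left(\frac{\rho_l}{\Delta\rho}\right)^{2}\frac{D_0\,c^2}{M^2}. \tag{6}
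$$

Since $\pi c^2\ge V$, the disk is the slowest cluster of a given mass, with

$$
D_{\rm disk}=\frac{\rho_l(\rho_l+\rho_g)}{(\rho_l-\rho_g)^2}\,\frac{D_0}{M}. \tag{7}
$$

Exchange with the vapor thus changes the amplitude of the $1/M$ law but not its exponent, in contrast with the large-mass prediction of [6].

Ramified clusters behave differently. The capacity lies between one quarter and one half of the diameter. If $M$ grows as the diameter to a power $d_f<2$, the second term of Eq. (6) dominates and

$$
\alpha=2-\frac{2}{d_f}. \tag{8}
$$

The value $d_f\approx1.45$ measured for large bulk clusters [5] gives $\alpha\approx0.62$.

We next put the cluster back in the bulk. Neighbors can only increase $\mathcal E$ (SM, Sec. D), so Eq. (6) becomes a lower bound. Large fractal clusters must therefore have $\alpha\le2-2/d_f$. This is consistent with the measured $\alpha\approx0.5$, and it forbids a crossover to $\alpha=1$ for these clusters.

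Neighbors also change the exponent of compact clusters. For a disk of radius $R$ separated from the other clusters by a gap $\xi\ll R$, we find $\mathcal E\simeq\pi R^3/\xi$. Once $R/\xi\gg\rho_l/\rho_g$,

$$
D\simeq\frac{\rho_g}{\Delta\rho^2}\sqrt{\frac{\rho_l}{\pi}}\;\frac{D_0}{\xi\sqrt M}. \tag{9}
$$

Since $D_0\propto{\rm Pe}^2$ at high activity, Eq. (9) has the form reported in [5]. Its prefactor, however, depends on the surroundings through $\xi$.

The exchange term can be established without assumptions 1 and 2 when the vapor is ideal (SM, Sec. E). Let fixed clusters emit and absorb non-interacting athermal ABPs, in the spirit of the kinetic model of [16]. Let $Q_t$ be one component of the dipole moment that a cluster gains by exchange in a time $t$. We prove that, averaged over the two components,

$$
\lim_{t\to\infty}\frac{{\rm Var}\,Q_t}{2t}=D_0\,\rho_g\,\mathcal E\,\big[1+O(l_p/R)\big], \tag{10}
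$$

as in the numerator of Eq. (5).

The same calculation shows what is lost by treating exchange events as uncorrelated. For a disk, ${\rm Var}\,Q_t/2t$ tends to $\rho_gvR^3$ as $t\to0$, and it remains of order $R^3$ at any fixed lag. Dividing by $M^2$ gives $M^{-1/2}$. At long lags, most emitted particles have returned close to their starting points, and the two contributions nearly cancel. Only $\pi D_0\rho_gR^2$ survives, which gives $M^{-1}$. The short-lag and long-lag expressions meet at $R=\pi l_p/2$. For ${\rm Pe}=100$ this is $M\approx10^4$, of the order of the crossover mass $5\times10^3$ in [5].

We now turn to coarsening. Suppose that the pattern is statistically stationary once lengths are divided by $R(t)\sim t^{1/z}$. Under a dilation of the whole pattern, both $V$ and $\mathcal E$ scale as $R^2$. The entire matrix (4) therefore scales as $R^{-2}$, whatever the distribution of shapes, sizes and gaps. For the typical diffusion coefficient at mass $M$ this means

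$$
D(M,t)=\frac{D_0}{\overline M(t)}\;\mathcal D\!\left(\frac{M}{\overline M(t)}\right), \tag{11}
$$

where $\overline M$ is the mean mass and the function $\mathcal D$ does not depend on time.

A measurement at fixed time probes the slope of $\mathcal D$, which can be close to $-1/2$. The growth law depends instead on the prefactor $1/\overline M$. In Eq. (9), for example, $\xi\propto\overline M^{1/2}$, so $D\propto(M\overline M)^{-1/2}$.

The squared displacement produced by noise between $t$ and $2t$, in units of the cluster size, is

$$
\frac{Dt}{R^2}\propto t^{\,1-4/z}. \tag{12}
$$

Brownian aggregation can set the pace of growth only if this ratio stays constant, which requires $z=4$. When $z=3$ the ratio vanishes as $t^{-1/3}$. Clusters may still merge, because they grow and drift under capillary forces, but diffusion ceases to bring them together. In $d$ dimensions the same argument gives $z=d+2$.

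In summary, the diffusion of large MIPS clusters is fixed by geometry, the coexisting densities and the free-particle diffusivity. An exponent near $1/2$ can result from ramified shapes, close neighbors or finite lags. None of these makes Brownian aggregation compete with ripening in a scaling regime governed by one length.

Equations (2) and (10) and the geometric results are proved. Equation (4) and its consequences rest on assumptions 1–3, which we have not proved for interacting ABPs. These assumptions exclude dense phases with bubbles on all scales [17], and a vapor pressure that depends on elastic shear in the cluster. The clusters of $10^3$ to $5\times10^3$ particles studied in [5,6] have radii comparable to $l_p$, so we do not claim to reproduce their amplitudes. Larger clusters would allow two direct tests: the amplitude in Eq. (7), and the collapse of $\overline M D$, rather than $\overline M^{1/2}D$, against $M/\overline M$ at different times.

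---

# SUPPLEMENTAL MATERIAL

## A. The balance law

Write $\mathbf W_i$ and $B_i$ for the Wiener processes behind $\boldsymbol\xi_i$ and $\eta_i$. In the Itô convention,

$$
d\mathbf n_i=-\mathbf n_i\,\frac{dt}{\tau_p}+\sqrt{2/\tau_p}\;\mathbf n_i^\perp\,dB_i .
$$

Multiply this by $l_p$ and add it to Eq. (1) divided by $\gamma$. The self-propulsion cancels, leaving

$$
d\mathbf q_i=\frac1\gamma\sum_{j\neq i}\mathbf F_{ij}\,dt+d\mathbf w_i,\qquad
d\mathbf w_i=\sqrt{\frac{2k_BT}{\gamma}}\,d\mathbf W_i+l_p\sqrt{\frac{2}{\tau_p}}\,\mathbf n_i^\perp dB_i . \tag{SM1}
$$

The noise covariance is

$$
d\mathbf w_i\otimes d\mathbf w_j=2\delta_{ij}\,\mathsf d_i\,dt,\qquad \mathsf d_i=\frac{k_BT}{\gamma}\mathbb 1+v^2\tau_p\,\mathbf n_i^\perp\otimes\mathbf n_i^\perp . \tag{SM2}
$$

The angular average of $\mathsf d_i$ is $D_0\mathbb 1$.

Now apply Itô's formula to $\sum_if(\mathbf q_i)$. With $\mathbf q_{ij}=\mathbf q_i-\mathbf q_j$, the force term is $dt/\gamma$ times

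$$
\sum_{i<j}\mathbf F_{ij}\cdot[\nabla f(\mathbf q_i)-\nabla f(\mathbf q_j)]
=\sum_{i<j}\mathbf F_{ij}\otimes\mathbf q_{ij}:\int_0^1\nabla\nabla f(\mathbf q_j+s\mathbf q_{ij})\,ds .
$$

The Itô term is $\sum_i\mathsf d_i:\nabla\nabla f(\mathbf q_i)\,dt$. Together they give Eq. (2), with

$$
\boldsymbol\Pi(\mathbf x)=\gamma\sum_i\mathsf d_i\,\delta(\mathbf x-\mathbf q_i)+\sum_{i<j}\mathbf F_{ij}\otimes\mathbf q_{ij}\int_0^1\delta(\mathbf x-\mathbf q_j-s\mathbf q_{ij})\,ds . \tag{SM3}
$$

For $m=0$, the average of $\tfrac12{\rm tr}\,\boldsymbol\Pi$ in a homogeneous state is the mechanical pressure of [18]. The first sum gives its ideal part. The $\mathbf r$ and $\mathbf n$ parts of $\mathbf q_{ij}$ give its direct and indirect parts. A noise of the form (SM2) also underlies the fluctuating hydrodynamics of [15].

## B. The diffusion matrix

### B1. Derivation of Eq. (4)

The clusters $\Omega_I$ are disjoint, have smooth boundaries $\Gamma_I$ and do not wind around the box. Let $\Gamma$ be the union of the boundaries, $\boldsymbol\nu$ the normal pointing into the vapor and $\kappa$ the curvature. Take for $f$ a component of the field (3), built on the pattern at the initial time. Harmonic test functions play a similar role in Laplacian growth [19] and in the projections of [9,11].

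*The stress term.* The function $f$ is continuous, and its normal derivative jumps by $[\partial_\nu f]$ across $\Gamma$. In Eq. (2) this kink is to be rounded on the vapor side, over a layer that is thick compared with $\lambda$ and thin compared with the pattern. On the scale of the pattern, $\nabla\nabla f$ then has three parts:

- Inside every cluster it vanishes, since $f$ is affine there.
- In the vapor, assumption 1 gives $\boldsymbol\Pi:\nabla\nabla f=P\,\nabla^2f=0$.
- On $\Gamma$ it is the surface term $[\partial_\nu f]\,\boldsymbol\nu\otimes\boldsymbol\nu\,\delta_\Gamma$.

By assumption 2, $P=P_c+\Lambda\kappa$ on $\Gamma$, for some constants $P_c$ and $\Lambda$. The constant $P_c$ does not contribute, because $\oint[\partial_\nu f]\,ds$ is the integral of $\nabla^2f$ over a periodic box. Thus

$$
\int\boldsymbol\Pi:\nabla\nabla f\,d^2x=\Lambda\oint_\Gamma[\partial_\nu f]\,\kappa\,ds . \tag{SM4}
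$$

This quantity is fixed by the pattern. It produces a drift and, at leading order, no fluctuation.

*The noise term.* Let $\delta\rho$ be the deviation of the density from its mean evolution, and set $Y^a_I=\int f^a_I\,\delta\rho\,d^2x$. By Eqs. (2) and (SM4), the increments of $Y^a_I$ come from the noise alone. Equation (SM2) and isotropy give

$$
\langle\Delta Y^a_I\,\Delta Y^b_J\rangle=2D_0t\int\rho\,\nabla f^a_I\cdot\nabla f^b_J
=2D_0t\left[\rho_lV_I\delta_{IJ}\delta^{ab}+\rho_g\int_G\nabla f^a_I\cdot\nabla f^b_J\right]. \tag{SM5}
$$

*The center of mass.* Split $\delta\rho$ into a normal displacement $h$ of the interfaces and a bulk fluctuation $u$. To linear order,

$$
Y^a_I=\Delta\rho\oint_{\Gamma_I}f^a_Ih+\int_{\Omega_I}f^a_Iu+\int_Gf^a_Iu,\qquad
M_I\,\delta X^a_I=\rho_l\oint_{\Gamma_I}f^a_Ih+\int_{\Omega_I}f^a_Iu .
$$

Eliminating $h$ gives

$$
Y^a_I=\Delta\rho\,V_I\,\delta X^a_I+Z^a_I,\qquad Z^a_I=\frac{\rho_g}{\rho_l}\int_{\Omega_I}f^a_Iu+\int_Gf^a_Iu . \tag{SM6}
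$$

The variance of $Z$ does not grow with time. For the first integral this is assumption 3. In the vapor, assumptions 1 and 2 make $u$ obey a noisy diffusion equation with coefficient $D_g=P'(\rho_g)/\gamma$ and $u=0$ on $\Gamma$. Its stationary covariance is $(D_0\rho_g/D_g)\,\delta(\mathbf x-\mathbf x')$. Since $f=O(R)$ on an area $O(R^2)$, we get ${\rm Var}\,Z=O(R^4)$.

The triangle inequality now yields

$$
\left|\,\Delta\rho\,V_I\sqrt{{\rm Var}\,\Delta X^a_I}-\sqrt{{\rm Var}\,\Delta Y^a_I}\,\right|\le2\sqrt{{\rm Var}\,Z^a_I}, \tag{SM7}
$$

and likewise for any linear combination of components and clusters. By Eq. (SM5), ${\rm Var}\,\Delta Y$ is of order $R^2t$. The right-hand side of Eq. (SM7) is therefore negligible for $t/R^2\to\infty$, and Eq. (4) follows.

### B2. Corrections

The following estimates are power counting within the hydrodynamic description. Dilate a given pattern by $R$, so that $\nabla f\sim1$ and $\nabla\nabla f\sim1/R$. The leading variance of $\Delta Y$ is of order $R^2t$.

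- Short-range stress noise in the vapor adds a variance $\propto t\int_G|\nabla\nabla f|^2$. Its relative size is $(\lambda/R)^2$.
- Short-range pressure noise on $\Gamma$ adds a variance $\propto t\oint[\partial_\nu f]^2$. Its relative size is $\lambda/R$. A surface pressure proportional to $\partial_th$ enters at the same order.
- After integration by parts, the fluctuation of Eq. (SM4) has the form $\oint gh$ with a smooth $g\sim R^{-2}$. Equation (SM5), applied to the harmonic extension of $g$, shows that it grows as $R^{-2}t^{1/2}$. Its time integral, compared with $Rt^{1/2}$, is of order $t/R^3$. The pattern itself changes at the same relative order.

All these corrections vanish as $R\to\infty$ in the window $R^2\ll t\ll R^3$, in microscopic units.

For an isolated disk the upper limit on $t$ can be dropped. Here $[\partial_\nu f^x]=-2\cos\varphi$, where $\varphi$ is the polar angle. The curvature fluctuation $\delta\kappa=-(h+\partial_\varphi^2h)/R^2$ has no first harmonic. Translation therefore decouples from all capillary modes at linear order.

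### B3. Two checks

Apply the same constant force $\mathbf F$ to every particle. Equation (1) then implies exactly that the whole system acquires the extra velocity $\mathbf F/\gamma$. In our calculation, Eq. (2) gains the term $\gamma^{-1}\mathbf F\cdot\int\rho\nabla f^a_I$. The integral of $\nabla f^a_I$ over the box vanishes, so this term equals $\Delta\rho\,V_IF^a/\gamma$. Equation (SM6) then gives the velocity $\mathbf F/\gamma$ for every cluster, as required.

Section B1 also holds in $d$ dimensions, with $D_0=k_BT/\gamma+v^2\tau_p/d$. Outside an isolated sphere $\mathbf f=R^d\mathbf x/|\mathbf x|^d$, and each component has Dirichlet integral $(d-1)V$. Hence

$$
D=D_0\,\frac{\rho_l+(d-1)\rho_g}{\Delta\rho^2\,V}. \tag{SM8}
$$

If the noise is given the same strength in both phases, this reproduces the factor $d/(\Delta\rho^2V)$ of the constant-mobility theories [10,11].

## C. Isolated clusters

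### C1. The large-box limit

Keep one cluster fixed and send both sides of the box, of order $L$, to infinity. We show that $\mathcal E$ tends to its value for the bounded harmonic extension in the plane.

By the maximum principle, $\mathbf f$ is bounded uniformly in $L$. It therefore converges locally, with its gradient, to the unique bounded harmonic extension. Fatou's lemma bounds the lower limit of $\mathcal E$ from below by the planar value.

Conversely, the planar solution is a constant plus $O(1/|\mathbf x|)$. Cutting off the decaying part at a distance of order $L$ gives a periodic trial function, at an extra cost $O(L^{-2})$. The Dirichlet principle then bounds the upper limit from above by the planar value.

### C2. Arbitrary shapes

Identify the plane with $\mathbb C$ and set $f=f^x+if^y$. Let

$$
\zeta(w)=cw+b_0+\sum_{k\ge1}b_kw^{-k},\qquad c>0,
$$

map $|w|>1$ conformally onto the unbounded part of the vapor. The coefficient $c$ is the logarithmic capacity. On the unit circle $w=1/\bar w$, so the bounded harmonic extension of $\zeta-X$ is

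$$
f=\frac{c}{\bar w}+b_0-X+\sum_{k\ge1}b_kw^{-k}.
$$

The Dirichlet integral is conformally invariant. The terms above are orthogonal, and $w^{-k}$ and $\bar w^{-k}$ each have Dirichlet integral $2\pi k$. The exterior therefore contributes

$$
\mathcal E_{\rm ext}=\pi c^2+\pi\sum_{k\ge1}k|b_k|^2 .
$$

By Green's formula, the area enclosed by the outer boundary is

$$
\hat V=\pi c^2-\pi\sum_{k\ge1}k|b_k|^2, \tag{SM9}
$$

so $\mathcal E_{\rm ext}=2\pi c^2-\hat V$. Inside a hole the harmonic extension is $\mathbf x-\mathbf X$ itself, so the holes contribute their total area $\hat V-V$. Adding the two parts,

$$
\mathcal E=2\pi c^2-V .
$$

Substitution in Eq. (5), with $V=M/\rho_l$, gives Eq. (6).

Equation (SM9) shows that $\pi c^2\ge\hat V\ge V$. Equality holds throughout only if there are no holes and $b_k=0$ for all $k\ge1$, that is, for a disk. This gives Eq. (7) and its minimality.

A connected compact planar set satisfies ${\rm diam}/4\le c\le{\rm diam}/2$ [20]. If $M\propto{\rm diam}^{d_f}$, the second term of Eq. (6) thus lies between two constant multiples of $M^{2/d_f-2}$. This gives Eq. (8), for clusters whose branches and fjords are wide compared with $\lambda$.

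## D. Clusters in the bulk

### D1. Neighbors increase the diffusion coefficient

The field $\mathbf f_I$ minimizes $\frac12\int|\nabla\mathbf f|^2$ outside $\Omega_I$ among the fields that equal $\mathbf x-\mathbf X_I$ on $\Gamma_I$ and vanish on the other clusters. Adding a cluster adds a constraint, so the minimum cannot decrease. By Sec. C1, Eq. (6) is a lower bound on $D$ in a large system.

### D2. Convex clusters

Let the cluster be convex. Parametrize its boundary by arc length $s$, and let $\mathbf y(s)$ be the boundary point measured from $\mathbf X$. Let $\xi(s)$ be the distance to the first neighbor along the outward normal. Set $1/\xi(s)=0$ if the normal first leaves the periodic cell centered on the cluster. Let $\xi_0$ be the distance to the nearest neighbor, assumed small compared with the box. Then

$$
\frac12\oint\frac{|\mathbf y|^2}{\xi(s)}\,ds\;\le\;\mathcal E\;\le\;\frac12\oint\left[|\mathbf y|^2\left(\frac1{\xi_0}+\frac\kappa2\right)+\frac{\xi_0}{3}\right]ds . \tag{SM10}
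$$

To prove this, use $s$ and the normal distance $r$ as coordinates. Normals to a convex curve do not cross outside it, and the area element is $(1+\kappa r)\,ds\,dr$ with $\kappa\ge0$.

Along a normal that meets a neighbor, $\mathbf f$ falls from $\mathbf y$ to zero over the length $\xi(s)$. The Cauchy–Schwarz inequality gives $\int|\partial_r\mathbf f|^2dr\ge|\mathbf y|^2/\xi(s)$, which yields the lower bound.

For the upper bound take the trial field $\mathbf y(s)(1-r/\xi_0)_+$. Per unit arc length, its normal derivative contributes $|\mathbf y|^2(1/\xi_0+\kappa/2)$ to $\int|\nabla\mathbf f|^2$. Its tangential derivative contributes

$$
\int_0^{\xi_0}\frac{(1-r/\xi_0)^2}{1+\kappa r}\,dr\le\frac{\xi_0}{3}.
$$

For a disk with a uniform gap $\xi\ll R$, both sides of Eq. (SM10) equal $\pi R^3/\xi$ at leading order. This gives Eq. (9). The same scaling holds, up to constants, whenever a fixed fraction of the normals end within a fixed multiple of $\xi_0$.

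### D3. Dilations

Dilate the pattern and the box by a factor $b$. The solution of Eq. (3) becomes $b\,\mathbf f_I(\mathbf x/b)$. In $d$ dimensions, volumes and Dirichlet integrals are both multiplied by $b^d$, so Eq. (4) is multiplied by $b^{-d}$.

Under dynamic scaling, $D\propto R(t)^{-d}$ for a cluster with given scaled surroundings. This is Eq. (11). It follows that $Dt/R^2\propto t^{1-(d+2)/z}$, which is Eq. (12) for $d=2$.

## E. Exchange with an ideal active vapor

This section uses no hydrodynamic assumption.

### E1. The model

Fix a pattern with analytic boundaries in a periodic box, and dilate both by $R$. The vapor consists of non-interacting ABPs with $m=T=0$, so that $D_0=vl_p/2$. Particles leave $\Gamma$ as a Poisson process of intensity

$$
\rho_gv\,(\mathbf n\cdot\boldsymbol\nu)_+\,ds\,\frac{d\theta}{2\pi}
$$

and are absorbed at their first return to $\Gamma$. We call each such trajectory a flight, and denote its duration by $t_f$. We write $\mathcal N[\cdot]$ for the expectation over flights, integrated against the emission intensity. The total rate is $\mathcal N[1]=\rho_gv|\Gamma|/\pi$.

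Consider also a uniform stationary gas of free ABPs, of density $\rho_g$, that ignores the clusters. It enters $G$ with exactly the intensity above, so its excursions into $G$ have rate measure $\mathcal N$. Every particle in $G$ belongs to one excursion, since a free ABP in a periodic box is ergodic. The gas is also invariant under time reversal combined with $\theta\to\theta+\pi$. Two properties follow:

- For any bounded $\psi$, $\ \mathcal N\big[\int_0^{t_f}\psi(\mathbf r_t,\theta_t)\,dt\big]=\rho_g\int_G\langle\psi\rangle_\theta\,d^2x$, where $\langle\cdot\rangle_\theta$ is the angular average.
- $\mathcal N$ is invariant under reversing a flight and flipping its orientation.

Let $f$ be a component of $\mathbf f_I$. Write $f_e$ and $f_a$ for its values at the emission and absorption points of a flight, and set $A=f_a-f_e$. The dipole $Q_t$ is the sum of $f_a$ over absorptions in $[0,t]$, minus the sum of $f_e$ over emissions in $[0,t]$.

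The flights form a Poisson process. Campbell's formula gives

$$
{\rm Var}\,Q_t=t\,\mathcal N[f_e^2+f_a^2]-2\,\mathcal N[(t-t_f)_+f_ef_a].
$$

Using reversal symmetry, this becomes

$$
\frac{{\rm Var}\,Q_t}{2t}=\mathcal N\!\left[f_e^2\min(t_f/t,1)\right]+\frac12\,\mathcal N\!\left[(1-t_f/t)_+A^2\right]. \tag{SM11}
$$

### E2. Fixed lag

For a single disk, $\mathcal N[f_e^2]=\rho_gvR^3$. This is the limit of Eq. (SM11) as $t\to0$.

Now fix $t>0$, in a box too large to be crossed in that time. By rotational symmetry, the first term is $\rho_gvR^3$ times the mean of $\min(t_f/t,1)$. A particle must return to the tangent line before it can return to the disk. This mean therefore lies between its value for a flat wall, which is positive and independent of $R$, and one.

The second term is $O(R)$, because $|A|\le vt$ when $t_f<t$. The variance at fixed lag is thus of order $R^3$.

### E3. Long lag

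As $t\to\infty$, Eq. (SM11) tends to $\frac12\mathcal N[A^2]$ by dominated convergence. We evaluate this limit by averaging a forward and a backward martingale, an idea due to Lyons and Zheng [21]. Define

$$
\Phi_\pm(\mathbf x,\theta)=\sum_{k\ge0}\frac{(\pm l_p)^k}{(k!)^2}\,(\mathbf n\cdot\nabla)^kf(\mathbf x). \tag{SM12}
$$

The boundary and the boundary values are analytic, so $f$ continues harmonically a distance $\epsilon R$ across $\Gamma$. Cauchy's estimates give

$$
|(\mathbf n\cdot\nabla)^kf|\le CR\,\frac{k!}{(\epsilon R)^{k}}
$$

on the closure of $G$, with $C$ and $\epsilon$ independent of $R$. The series and their derivatives therefore converge uniformly.

Locally $f={\rm Re}\,H$ with $H$ holomorphic, so $(\mathbf n\cdot\nabla)^kf={\rm Re}\,(e^{ik\theta}H^{(k)})$. This is an eigenfunction of $\partial_\theta^2$ with eigenvalue $-k^2$. When the generator of a free ABP acts on $\Phi_+$, the series telescopes:

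$$
\left(v\,\mathbf n\cdot\nabla+\tau_p^{-1}\partial_\theta^2\right)\Phi_+=0 .
$$

Thus $\Phi_+$ is a bounded martingale along a flight.

Let $N_\pm$ be the increment of $\Phi_\pm$ over a flight. The Itô isometry and the first property of $\mathcal N$ give

$$
\mathcal N[N_+^2]=\frac{2\rho_g}{\tau_p}\int_G\langle(\partial_\theta\Phi_+)^2\rangle_\theta
=2D_0\rho_g\int_G|\nabla f|^2\;\big[1+O(l_p^2/R^2)\big]. \tag{SM13}
$$

In the last step, different values of $k$ are orthogonal in $\theta$, and $k=1$ contributes $l_p^2|\nabla f|^2/2$ to the angular average.

Since $\Phi_-(\mathbf x,\theta)=\Phi_+(\mathbf x,\theta+\pi)$, reversing a flight turns $N_+$ into $-N_-$. Hence $\mathcal N[N_-^2]=\mathcal N[N_+^2]$. With $S=(N_++N_-)/2$ and $U=(N_+-N_-)/2$, the parallelogram identity gives

$$
\mathcal N[S^2]=\mathcal N[N_+^2]-\mathcal N[U^2]. \tag{SM14}
$$

The increment $U$ contains only the odd terms of Eq. (SM12), and $S$ only the even ones. Uniformly over flights,

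$$
U=O(l_p),\qquad S-A=O(l_p^2/R).
$$

The total rate is $O(\rho_gvR)$, while Eq. (SM13) is of order $\rho_gvl_pR^2$. Relative to Eq. (SM13), $\mathcal N[U^2]$ is therefore $O(l_p/R)$ and $\mathcal N[(S-A)^2]$ is $O(l_p^3/R^3)$. Equation (SM14) and the triangle inequality in $L^2(\mathcal N)$ now give

$$
\frac12\,\mathcal N[A^2]=D_0\rho_g\int_G|\nabla f|^2\;\big[1+O(l_p/R)\big].
$$

Averaging over the two components of $\mathbf f_I$ proves Eq. (10).
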